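\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}\xspace}
\newcommand{\rootCSP}{\textsc{$d$-Polynomial root CSP}\xspace}
\newcommand{\ExactSAT}{\textsc{Exact sat}\xspace}
\newcommand{\XC}{\textsc{x3c}\xspace}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

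\title{A Short Proof of Optimal Sparsification\\ for Polynomial Root CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of degree-$d$ polynomial equations in $n$ Boolean variables can efficiently be reduced to $n^d+1$ equations. Jansen and Pieterse proved this and showed that, unless \containment, such systems cannot be compressed to $\Oh(n^{d+1-\varepsilon})$ bits for any $\varepsilon>0$. Their lower bound holds over the rationals and modulo every $m\ge2$, except for linear equations modulo~$2$. We give a short proof of it. A single cross-composition from \textsc{Exact Cover by 3-Sets}, consisting of three families of equations, handles all degrees. It yields the quadratic lower bound for \textsc{Exact Satisfiability} as a special case, and splitting its long clauses makes it work modulo~$m$. A short proof of the matching upper bounds is included.
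\end{abstract}

\section{Introduction}

How much of a dense constraint system can be removed in polynomial time if its satisfiability has to be preserved? Kernelization, with the number of variables $n$ as the parameter, makes this question precise. For \textsc{cnf} formulas with clauses of size $d\geq3$, Dell and van Melkebeek~\cite{DvM} showed that almost nothing can be gained: a compression to $\Oh(n^{d-\varepsilon})$ bits would imply \containment.

Jansen and Pieterse~\cite{JP} answered the question for constraints given by polynomial equations. They studied the following problem, for a fixed degree $d\geq 1$ and a fixed ring $R$.

\problembox{\rootCSP over $R$ \hfill \textbf{Parameter:} $n$}
{A list $L$ of polynomials over $R$ in $n$ variables, each of degree at most $d$.}
{Do the polynomials in $L$ have a common root in $\{0,1\}^n$?}

Linear algebra leaves only $\Oh(n^d)$ of the constraints. If each takes about $n$ bits to write down, this gives a kernel of about $n^{d+1}$ bits. The main theorem of~\cite{JP} states that the exponent $d+1$ is optimal over $\Q$ and over $\Zm$. Its proof has three stages. The first is a composition into \textsc{Exact Red-Blue Dominating Set}. Here a solution to one input may dominate vertices of other inputs several times, which is repaired by copying vertices and adding several kinds of gadgets. The second stage uses a relaxed notion of exact domination, and degree bounds for the composed graph, to treat linear equations modulo~$m$. The third stage is a further composition for $d\geq2$.

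The case $d=1$ shows how this machinery can be avoided. Arrange $r^2$ set families $\F_{i,j}$ in a table, and suppose we ask whether one of them contains an exact cover. Give each \emph{column} $j$ a variable $x_{j,T}$ for every possible set $T$, to describe a cover. Give each \emph{row} $i$ just one variable $y_i$, and require exactly one $y_i$ to be~$1$. With a slack variable $w_{j,T}$, the equation
\[
 x_{j,T}+w_{j,T}+\sum_{i\,:\,T\notin\F_{i,j}}y_i=1
\]
forbids column $j$ to use $T$ if $T$ is missing from its family in the chosen row. Its long sum is always $0$ or $1$, so the equation is harmless for a column that uses no sets, and it keeps its meaning modulo any $m\geq3$. It only remains to demand that some column describes an exact cover. This is a linear condition which does not depend on the inputs.

\paragraph{Our results}
We develop this idea into a proof of the full lower bound of~\cite{JP}. Call a polynomial \emph{plain} if it is a product of variables (possibly empty) times a polynomial of degree at most one with coefficients in $\{-1,0,1\}$. For fixed $d$, a plain polynomial of degree at most $d$ can be stored in $\Oh(n)$ bits.

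\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $R$ be a commutative ring with $1\neq0$, such as $\Q$ or $\Zm$ for $m\geq 2$. If $2=0$ in $R$, assume $d\geq2$. Unless \containment, there is no $\varepsilon>0$ for which \rootCSP over $R$ has a generalized kernel of size $\Oh(n^{d+1-\varepsilon})$. This holds even if all polynomials are plain.
\end{theorem}

The case $d=1$ over $\Z/2\Z$ has to be excluded, since Gaussian elimination solves it. The proof, in Section~\ref{sec:lower}, relies on two external facts: the general cross-composition theorem, which is also used in~\cite{JP}, and the NP-hardness of \textsc{Exact Cover by 3-Sets}. The bounds of~\cite{JP} for \ExactSAT and \textsc{Exact Red-Blue Dominating Set} follow along the way. Section~\ref{sec:upper} reproves the upper bounds, which show that plain instances over $\Q$ or $\Zm$ have kernels of $\Oh(n^{d+1})$ bits. The separate results of~\cite{JP} on constraints of the form $f\neq0$ are not treated here.

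\paragraph{Related work}
The closest earlier work is~\cite{JP}, and we know of no other proof of its lower bound. We borrow two devices from it: multiplying a linear equation by $d-1$ selector variables, and using an equation $\alpha\beta=0$ to keep two variables from both being~$1$. Arranging the inputs in a table is the scheme of Dell and Marx~\cite{DM}, who applied it to hypergraph matching among other problems. Selector variables that impose one of the inputs on a fixed set of constraints appear in Kratsch's lower bounds for integer programs~\cite{Kratsch}. Splitting a long exact clause by auxiliary variables is folklore, and a tree-shaped version occurs in~\cite{JP}. Our contribution is the composition of Lemma~\ref{lem:composition}, which makes the graph construction and its analysis unnecessary.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$. All variables take values in $\{0,1\}$. A \emph{literal} is a variable $v$ or its negation $1-v$. An \emph{exact clause} is an equation stating that a sum of distinct literals equals~$1$. The problem \ExactSAT asks whether a set of exact clauses has a solution over~$\Z$.

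A \emph{generalized kernel of size $h$} for a parameterized problem $\mathcal{Q}$ is a polynomial-time algorithm that maps each instance with parameter $k$ to an equivalent instance of some fixed parameterized problem, with bitsize and parameter at most $h(k)$. It is a \emph{kernel} if that problem is $\mathcal{Q}$ itself.

\begin{definition}[\cite{BJK}]
An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and splits the strings of length at most $\ell$ into $\ell^{\Oh(1)}$ classes. Fix such a relation. A \emph{degree-$D$ cross-composition} of a language $A$ into $\mathcal{Q}$ is a polynomial-time algorithm that takes $t$ equivalent strings, of maximum length $\ell$, and outputs an instance of $\mathcal{Q}$ with parameter at most $t^{1/D}\ell^{\Oh(1)}$. The output must be a yes-instance if and only if at least one of the strings is in~$A$.
\end{definition}

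The following theorem of Bodlaender, Jansen, and Kratsch builds on~\cite{DvM}.

\begin{theorem}[{\cite[Theorem 6 of the arXiv version]{BJK}}]\label{thm:framework}
If an NP-hard language has a degree-$D$ cross-composition into $\mathcal{Q}$, and $\mathcal{Q}$ has a generalized kernel of size $\Oh(k^{D-\varepsilon})$ for some $\varepsilon>0$, then \containment.
\end{theorem}

\section{Kernel upper bounds}\label{sec:upper}

This section is independent of the lower bound. The statements are from~\cite{JP}, as is the argument over a field. For composite moduli we use a lattice basis and the standard argument behind Nakayama's lemma. We assume that the coefficients of the input polynomials can be computed in polynomial time. A field is \emph{efficient} if its arithmetic and Gaussian elimination take polynomial time, as is the case for $\Q$ and for finite fields.

\begin{theorem}\label{thm:upper}
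Given an instance $L$ of \rootCSP over $R$, one can compute in polynomial time an instance $L'$ with the same solutions, satisfying the following.
\begin{enumerate}
\item If $R$ is an efficient field, then $L'\subseteq L$ and $|L'|\leq n^d+1$.
\item If $R=\Zm$, then $|L'|\leq n^d+1$.
\item If $R=\Zm$ for a fixed $m$ with $\omega$ distinct prime divisors, one can instead obtain $L'\subseteq L$ and $|L'|\leq\omega(n^d+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $v^2=v$ on $\{0,1\}$, we may make all polynomials multilinear and view them as vectors in $R^N$, where $N=\sum_{i\le d}\binom ni\leq n^d+1$. Lists with the same span have the same solutions. For the first statement, choose from $L$ a basis of its span.

For $R=\Zm$, lift $L$ to integer vectors and let $\Lambda\subseteq\Z^N$ be the lattice generated by these and by $me_1,\dots,me_N$, where the $e_i$ are the unit vectors. Modulo $m$, this lattice is the span of $L$. A basis of $\Lambda$ has $N$ vectors and can be found in polynomial time from the Hermite normal form~\cite[Section 5.3]{Schrijver}. Reducing it modulo $m$ proves the second statement.

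For each prime $p\mid m$, coordinates in this basis identify $\Lambda/p\Lambda$ with $(\Z/p\Z)^N$. Use Gaussian elimination to pick $N$ of the original generators that span this space. Let $L'$ consist of the members of $L$ picked for some $p$, and let $\Lambda'$ be generated by $L'$ and $m\Z^N$. Then $\Lambda=\Lambda'+p\Lambda$ for every prime $p\mid m$. Substituting these identities into each other gives $\Lambda=\Lambda'+m\Lambda=\Lambda'$, which proves the third statement.
\end{proof}

\section{Kernel lower bounds}\label{sec:lower}

\subsection{Polynomial root CSP over the rationals}

We compose instances of the following NP-hard problem~\cite[Problem SP2]{GJ}.

\problembox{\textsc{Exact Cover by 3-Sets} (\XC)}
{An explicitly listed ground set $[s]$ with $s\geq3$, and a family $\F$ of $3$-element subsets of $[s]$.}
{Does $\F$ contain a partition of $[s]$?}

\begin{lemma}\label{lem:composition}
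Fix $d\geq1$. Given $r^{d+1}$ instances of \XC on the ground set $[s]$, one can construct in polynomial time a system $S$ of equations in $\Oh(rs^3)$ variables, given by plain polynomials of degree at most $d$, that has a $0/1$-solution over $\Z$ if and only if some input is a yes-instance.
\end{lemma}

\begin{proof}
Label the input families $\F_{a,i,j}$ with $a\in[r]^{d-1}$ and $i,j\in[r]$. Throughout, $T$ ranges over all $3$-element subsets of $[s]$. We use \emph{selector} variables $g_{k,h}$, $y_i$, $z_j$ for $k\in[d-1]$ and $h,i,j\in[r]$, and two variables $x_{j,T}$, $w_{j,T}$ for each $j$ and $T$. These are $(d+1)r+2r\binom s3$ variables in total. Let $G_a:=\prod_{k\in[d-1]}g_{k,a_k}$. (For $d=1$ there is only the empty tuple $a$, and $G_a=1$.) The system $S$ is
\begin{align}
\sum_h g_{k,h}=1,\qquad \sum_i y_i=1,\qquad \sum_j z_j&=1
 &&\text{for all } k\in[d-1],\label{eq:select}\\
\sum_{T\ni u}x_{j,T}+(1-z_j)&=1
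 &&\text{for all } j\in[r],\ u\in[s],\label{eq:cover}\\
G_a\cdot\Bigl(x_{j,T}+w_{j,T}+\sum_{i\,:\,T\notin\F_{a,i,j}}y_i-1\Bigr)&=0
 &&\text{for all } a,\ j,\ T.\label{eq:lookup}
\end{align}
It has the required form and can be written down in polynomial time.

An assignment satisfies~\eqref{eq:select} exactly when it \emph{selects} an index $(a^*,i^*,j^*)$, meaning that the selectors with value $1$ are the $g_{k,a^*_k}$, $y_{i^*}$, and $z_{j^*}$. Then $G_a$ is $1$ for $a=a^*$ and $0$ otherwise, so~\eqref{eq:lookup} becomes
\begin{equation}\label{eq:short}
x_{j,T}+w_{j,T}+\mu_{j,T}=1\quad\text{for all } j,\ T,
\qquad\text{where }\mu_{j,T}:=
\begin{cases}0&\text{if }T\in\F_{a^*,i^*,j},\\ 1&\text{otherwise.}\end{cases}
\end{equation}

$(\Rightarrow)$ Take a solution, let $(a^*,i^*,j^*)$ be the index it selects, and put $P:=\{T\mid x_{j^*,T}=1\}$. By~\eqref{eq:cover} for $j=j^*$, the family $P$ partitions $[s]$. By~\eqref{eq:short}, every $T\in P$ has $\mu_{j^*,T}=0$. Hence $P\subseteq\F_{a^*,i^*,j^*}$.

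$(\Leftarrow)$ Let $P\subseteq\F_{a^*,i^*,j^*}$ partition $[s]$. Select $(a^*,i^*,j^*)$, and set $x_{j,T}=1$ exactly when $j=j^*$ and $T\in P$. This satisfies~\eqref{eq:select} and~\eqref{eq:cover}. Since $x_{j,T}$ and $\mu_{j,T}$ are never both $1$, the value $w_{j,T}:=1-x_{j,T}-\mu_{j,T}$ lies in $\{0,1\}$, and it satisfies~\eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $R=\Q$]
Call two instances of \XC equivalent if they have the same ground set. Malformed strings form one more class, for which we output a fixed no-instance. Given $t$ equivalent instances, let $r:=\lceil t^{1/(d+1)}\rceil\leq 2t^{1/(d+1)}$ and repeat an input until there are $r^{d+1}$ of them. Lemma~\ref{lem:composition} gives a system in $\Oh(t^{1/(d+1)}s^3)$ variables, where $s$ is at most the length of an input. This is a degree-$(d+1)$ cross-composition, so Theorem~\ref{thm:framework} applies.
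\end{proof}

The problem \textsc{Exact Red-Blue Dominating Set} asks, for a bipartite graph with a red and a blue side, whether some set of red vertices contains exactly one neighbor of every blue vertex.

\begin{corollary}
Unless \containment, neither \ExactSAT on $n$ variables nor \textsc{Exact Red-Blue Dominating Set} on $n$ vertices has a generalized kernel of size $\Oh(n^{2-\varepsilon})$ for any $\varepsilon>0$.
\end{corollary}

\begin{proof}
For $d=1$, the system $S$ consists of $\Oh(rs^3)$ exact clauses, so the composition above is one into \ExactSAT. To obtain an equivalent graph on $\Oh(rs^3)$ vertices, take the literals as red vertices. Add a blue vertex for each clause and for each variable, adjacent to its literals.
\end{proof}

\subsection{Polynomial root CSP modulo an integer}

Now let $R$ be any ring as in Theorem~\ref{thm:main}, for instance $\Zm$. A long sum of bits can equal $1$ in $R$ without being $1$ in $\Z$. For a sum of three bits this happens in only one way, since $\alpha+\beta+\gamma-1\in\{-1,0,1,2\}$.

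\begin{observation}\label{obs:three}
Let $\alpha,\beta,\gamma\in\{0,1\}$ satisfy $\alpha+\beta+\gamma=1$ in $R$. Then the equation also holds in $\Z$, unless $2=0$ in $R$ and $\alpha=\beta=\gamma=1$.
\end{observation}

By~\eqref{eq:short}, the equations~\eqref{eq:lookup} already behave like sums of three bits. So we only have to shorten the exact clauses~\eqref{eq:select} and~\eqref{eq:cover}, whose total length is $\Oh(rs^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We turn the system $S$ of Lemma~\ref{lem:composition} into a system $S'$ in two steps, leaving~\eqref{eq:lookup} unchanged.
\begin{enumerate}
\item Start with the clauses~\eqref{eq:select} and~\eqref{eq:cover}, written with any negated literal last. While some clause $\alpha+\beta+\rho=1$ has more than three literals, where $\alpha,\beta$ are its first two literals and $\rho$ is the sum of the others, take a new variable $p$ and replace the clause by
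\[
\alpha+\beta+(1-p)=1\qquad\text{and}\qquad p+\rho=1.
\]
Over $\Z$, the new clauses imply the old one, and any solution of the old one extends to them by $p:=\alpha+\beta\in\{0,1\}$. Each replacement shortens the long clause by one literal, so $\Oh(rs^3)$ variables are added.
\item If $2=0$ in $R$, add $\alpha\beta=0$ for the first two literals of each resulting clause of length three, and add $x_{j,T}w_{j,T}=0$ for all $j$ and $T$. This is allowed because $d\geq2$ in this case.
\end{enumerate}
The system $S'$ has $\Oh(rs^3)$ variables, and its polynomials are plain and of degree at most $d$. We show that it has a $0/1$-solution over $R$ if and only if $S$ has one over $\Z$.

$(\Leftarrow)$ Extend a solution of $S$ as in Step~1. The products of Step~2 vanish, because their two factors are summands of one clause or of one equation~\eqref{eq:short}. Thus $S'$ holds over $\Z$, and therefore over $R$.

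$(\Rightarrow)$ Take a solution of $S'$ over $R$. The clauses left by Step~1 have at most three literals, so they hold over $\Z$ by Observation~\ref{obs:three}, whose exceptional case is ruled out by Step~2. Hence~\eqref{eq:select} and~\eqref{eq:cover} hold over $\Z$, and the assignment selects an index. Now~\eqref{eq:lookup} says that~\eqref{eq:short} holds in $R$. By Observation~\ref{obs:three} and Step~2 again, \eqref{eq:short} holds over $\Z$, and so does~\eqref{eq:lookup}.

Using $S'$ in place of $S$ in the proof for $\Q$ therefore gives a degree-$(d+1)$ cross-composition into \rootCSP over $R$ with plain polynomials. Theorem~\ref{thm:framework} completes the proof.
\end{proof}

\section{Conclusion}

The composition shows where the exponent $d+1$ comes from. Of the $d+1$ coordinates that index an input, $d$ are read by a polynomial of degree $d$ in the selectors. The last is paid for by keeping $r$ copies of the solution variables, which costs only a factor polynomial in $s$ more than the selectors do.

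For degree-$d$ constraints $f\neq0$ modulo an odd prime $p$, the bounds in~\cite{JP} on the kernel size have exponents $d(p-1)-\varepsilon$ and $d(p-1)+1$. It would be interesting to know whether an extra coordinate can be gained there in a similar way.

\end{document}
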